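# A short proof of global well-posedness for the viscous Camassa–Holm equations with fractional diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gan, Lin and Tong proved that the viscous Camassa–Holm equations with dissipation $A^s$, $n/4\le s<1$, are globally well posed in $D(A)$, on smooth bounded domains and on $\mathbb R^n$, $n=2,3$. We give a short proof of the full theorem. We regard the Cauchy problem on $[0,T]$ as one quadratic equation in a Hilbert space, and raise the datum from zero to its given value in finitely many equal steps. No Galerkin or mollified equation, compactness argument or local-in-time theory is needed. The same estimates give their two smoothing theorems and remove the smallness assumption from the critical one.

## 1. Introduction

Let $n\in\{2,3\}$ and let $\Omega$ be $\mathbb R^n$ or a smooth bounded domain in $\mathbb R^n$. Fix $\alpha,\nu>0$ and $s\in[n/4,1)$. Let $\Sigma$ be the space of divergence-free fields in $C_c^\infty(\Omega)$, and let $H$ and $V$ be its closures in $L^2$ and $H^1$. Write $\mathcal P$ for the orthogonal projection of $L^2$ onto $H$, and $A=-\mathcal P\Delta$ for the Stokes operator. The equation studied in [4] is

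$$
\partial_tu+\nu A^su+\mathcal P^\alpha\big[u\cdot\nabla u+\mathcal U^\alpha(u,u)\big]=0,\qquad u(0)=u_0. \tag{1}
$$

Here, with summation over repeated indices,

$$
\mathcal U^\alpha(u,u)_i=\alpha^2(1-\alpha^2\Delta)^{-1}\partial_jS_{ij},\qquad
S_{ij}=\partial_ku_i\,\partial_ku_j+\partial_ku_i\,\partial_ju_k-\partial_iu_k\,\partial_ju_k,
$$

and the inverse has zero Dirichlet data. For $w\in H_0^1$, the Stokes projection $\mathcal P^\alpha w$ is the element of $V$ for which $(1-\alpha^2\Delta)(w-\mathcal P^\alpha w)$ is a gradient. Constants denoted by $C$ depend only on $\alpha,\nu,s,n,\Omega$.

**Theorem 1** (Gan–Lin–Tong [4, Theorem 3.1]). *For every $u_0\in D(A)$, problem (1) has a unique solution with*

$$
u\in C([0,\infty);D(A))\cap L^2_{\rm loc}([0,\infty);D(A^{1+s/2})),\qquad
\partial_tu\in L^2_{\rm loc}([0,\infty);D(A^{1-s/2})).
$$

*If $\Omega$ is bounded, then $u=A^su=0$ on $\partial\Omega$ for almost every $t$. Moreover,*

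$$
\sup_{t\ge0}\|u(t)\|_{D(A)}+\|A^{1+s/2}u\|_{L^2(0,\infty;L^2)}
\le C\exp\big(C\|u_0\|_{D(A^{1/2})}^2\big)\,\|u_0\|_{D(A)}. \tag{2}
$$

### Previous results

For $s=1$, global well-posedness is due to Foias, Holm and Titi [2] in the periodic case, and to Marsden and Shkoller [8] on bounded domains. Olson and Titi [9] treated fractional dissipation on the torus. Holst, Lunasin and Tsogtgerel [5] developed a general framework for such models on compact manifolds. After [4], Gan, He, Meng and Wang [3] studied the problem on $\mathbb R^n$ using fractional Leibniz estimates, assuming small data when $s=n/4$.

The only proof of the full Theorem 1 that I know is the original one. It constructs local solutions twice, by Galerkin approximation on bounded domains and by mollification on $\mathbb R^n$, and passes to the limit with the Aubin–Lions lemma. Its $H^2$ estimate commutes the Laplacian with the transport term and tracks the Stokes pressure. A uniqueness estimate follows, then a global bound for each type of domain, and finally continuation in time.

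Smoothing is proved in [4] by two further arguments. For $s>1/2$ it is a bootstrap [4, Theorem 4.2]. For $(n,s)=(2,1/2)$ and small data, the solution is constructed again in weighted Hölder spaces [4, Theorem 4.6].

### What is new

The main contribution is the proof of Theorem 1 in Sections 2–5. It is simpler in three respects.

- One energy estimate for the linearized equation, combined with the a priori bound, gives existence, uniqueness and Lipschitz dependence together. A finite induction (Lemma 5) replaces both approximation schemes, the passages to the limit and the continuation in time.
- The nonlinear estimates require only Hölder's and Sobolev's inequalities, integration by parts and interpolation. There are no commutator, pressure or fractional Leibniz estimates.
- Bounded domains, the whole space and the endpoint $s=n/4$ are covered by the same argument.

The method also gives the following result in a few lines.

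**Theorem 2.** *Let $u$ be the solution in Theorem 1. For $t>0$, $0\le h\le1$ and $\tau=\min(t,1)$,*

$$
\|\partial_tu(t)\|_{D(A)}\le \frac M\tau,\qquad
\|u(t)\|_{D(A^{1+s/2})}\le \frac M{\sqrt\tau},
$$

$$
\|u(t+h)-u(t)\|_{D(A^{1+s/2})}\le M\sqrt{\frac h{\tau(\tau+h)}}.
$$

*Here $M=C_1\|u_0\|_{D(A)}$, and $C_1$ depends only on $\alpha,\nu,s,n,\Omega$ and an upper bound for $\|u_0\|_{D(A)}$.*

This contains both smoothing theorems of [4]. For $(n,s)=(2,1/2)$ it removes their smallness assumption and reaches the Hölder exponent $1/2$.

The ingredients have classical sources. The momentum variable and the two energy estimates go back to [2], and their fractional versions appear in [3, 4]. Lemma 5 is an elementary form of the method of continuity, or of Hadamard's global inversion theorem. Evolution problems were studied as invertible maps between function spaces by Kuksin [6]; see also Shlapunov and Tarkhanov [10] for the Navier–Stokes equations. The time dilation in Section 6 is the parameter trick used by Angenent [1]. No result from these papers is used below.

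## 2. Standard linear facts

Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ inner product and norm. Put $\Lambda=A^{1/2}$ and $D_0=H$. For $r>0$ let

$$
D_r=D(A^{r/2}),\qquad \|v\|_r^2=\|v\|^2+\|\Lambda^rv\|^2,
$$

and let $D_{-r}$ be the dual space, with pairing $\langle\cdot,\cdot\rangle$ extending $(\cdot,\cdot)$. The operator

$$
J=(1+\alpha^2A)^{-1}
$$

is an isomorphism $D_r\to D_{r+2}$ for every real $r$, and it commutes with the powers of $A$. We use four textbook facts.

**(F1) The Stokes scale** ([11, Chapter I], [7, Chapter 1]). The operator $A$ is self-adjoint and nonnegative, and $A\ge c>0$ if $\Omega$ is bounded. We have $D_1=V$ with $\|\Lambda v\|=\|\nabla v\|$, and $D_2=H^2\cap V$ with equivalent norms. The spaces $D_r$ satisfy $[D_{r_0},D_{r_1}]_\theta=D_{(1-\theta)r_0+\theta r_1}$, and the same holds for the Sobolev spaces $H^r$, $r\ge0$. In particular, $D_r\hookrightarrow H^r$ for $0\le r\le2$.

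**(F2) Sobolev inequalities.** We have $H^2\hookrightarrow L^\infty$ and $H^1\hookrightarrow L^4$. Define

$$
\frac1p=\frac12-\frac sn,\qquad \frac1q=\frac sn.
$$

The assumption $n/4\le s<1$ gives $2<q\le p<\infty$, so $H^s\hookrightarrow L^p\cap L^q$. Moreover,

$$
\|v\|_{L^p}\le C\|\Lambda^sv\|\quad(v\in D_s),\qquad
\|\nabla u\|_{L^q}\le C\|\Lambda u\|_s\quad(u\in D_2). \tag{3}
$$

On bounded domains both inequalities follow from these embeddings and (F1). On $\mathbb R^n$, the first is the homogeneous Sobolev inequality, and the second follows from $H^s\hookrightarrow L^q$ and Plancherel's theorem.

For $0<T<\infty$, introduce the Hilbert spaces

$$
X_T=\{v\in L^2(0,T;D_s):v'\in L^2(0,T;D_{-s})\},\qquad
Y_T=H\times L^2(0,T;D_{-s}).
$$

**(F3) The chain rule** ([11, Chapter III, Lemma 1.2]). We have $X_T\hookrightarrow C([0,T];H)$. For $v\in X_T$, the function $\|v\|^2$ is absolutely continuous, with derivative $2\langle v',v\rangle$.

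**(F4) The free equation** ([7, Chapter 3]). The map

$$
Lv=(v(0),\,v'+\nu A^sv)
$$

is an isomorphism $X_T\to Y_T$.

Fact (F4) can also be seen directly. Diagonalize $A$ by eigenfunctions or by the Fourier transform. At the spectral value $\mu$, the problem $Lv=(v_0,f)$ becomes $\hat v'+\nu\mu^s\hat v=\hat f$, $\hat v(0)=\hat v_0$. Since $\int_0^Te^{-\nu\mu^st}dt\le C_T(1+\mu^s)^{-1}$, Duhamel's formula and Young's convolution inequality give

$$
(1+\mu^s)\|\hat v\|_{L^2(0,T)}^2\le C_T\Big(|\hat v_0|^2+(1+\mu^s)^{-1}\|\hat f\|_{L^2(0,T)}^2\Big).
$$

Summing or integrating over the modes bounds $v$ in $L^2D_s$. The equation then bounds $v'$ in $L^2D_{-s}$.

## 3. The nonlinearity

For $a,v\in H$ and $z\in V$, define

$$
\langle B(a,v),z\rangle=(v,\;z\cdot\nabla u-u\cdot\nabla z),\qquad u=Ja. \tag{4}
$$

**Lemma 3.** *The bilinear map $B:H\times H\to D_{-1}$ is bounded. For $a\in H$ and $v\in D_s$,*

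$$
\|B(a,v)\|_{-s}\le C\|a\|\,\|v\|_s, \tag{5}
$$

$$
\langle B(a,v),Ja\rangle=0, \tag{6}
$$

$$
|\langle B(a,v),v\rangle|\le C\|\Lambda^sJ^{1/2}a\|\,\|v\|\,\|\Lambda^sv\|. \tag{7}
$$

*Proof.* By (F1) and (F2), $\|u\|_{L^\infty}+\|\nabla u\|_{L^4}\le C\|a\|$. Hence (4) is bounded by $C\|a\|\|v\|\|z\|_1$.

If $v\in V$, then $-(v,u\cdot\nabla z)=(u\cdot\nabla v,z)$, so (4) is also bounded by $C\|a\|\|v\|_1\|z\|$. Thus $B(a,\cdot)$ maps $D_0\to D_{-1}$ and $D_1\to D_0$, with norms at most $C\|a\|$. By interpolation it maps $D_s\to D_{s-1}$ with norm at most $C\|a\|$. Since $s\ge1/2$, we have $D_{s-1}\hookrightarrow D_{-s}$, which proves (5).

Taking $z=u$ in (4) gives (6).

By (5) and density, it suffices to prove (7) for $v\in V$. Then $(v,u\cdot\nabla v)=0$, and (3) gives

$$
|\langle B(a,v),v\rangle|\le\|\nabla u\|_{L^q}\|v\|\,\|v\|_{L^p}\le C\|\Lambda u\|_s\|v\|\,\|\Lambda^sv\|.
$$

Finally, $\mu\le\mu^s+\mu^{1+s}$ for $\mu\ge0$, so

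$$
\|\Lambda u\|_s^2\le C\big(\|\Lambda^su\|^2+\alpha^2\|\Lambda^{1+s}u\|^2\big)=C\|\Lambda^sJ^{1/2}a\|^2.\qquad\square
$$

Next we check that $B$ is exactly the nonlinearity in (1), also when there is a boundary.

**Lemma 4.** *If $v\in H$ and $u=Jv$, then $\mathcal P^\alpha[u\cdot\nabla u+\mathcal U^\alpha(u,u)]=JB(v,v)$.*

*Proof.* Put $w=u\cdot\nabla u+\mathcal U^\alpha(u,u)$ and $m=u-\alpha^2\Delta u$, so that $\mathcal Pm=v$. Since $u\in H^2\cap H_0^1$, we have $u\cdot\nabla u\in H_0^1$ and $S\in L^2$. Hence $w\in H_0^1$.

For smooth divergence-free $u$, the product rule gives

$$
\partial_jS_{ij}=\Delta(u_k\partial_ku_i)-u_k\partial_k\Delta u_i-\Delta u_k\,\partial_iu_k-\tfrac12\partial_i|\nabla u|^2.
$$

Therefore

$$
(1-\alpha^2\Delta)(u_k\partial_ku_i)+\alpha^2\partial_jS_{ij}
=\partial_k(u_km_i)+m_k\partial_iu_k-\tfrac12\partial_i\big(|u|^2+\alpha^2|\nabla u|^2\big).
$$

Both sides depend continuously, as distributions, on $u\in H^2_{\rm loc}$. So the identity holds for our $u$, and its left side is $(1-\alpha^2\Delta)w_i$. Testing with $\phi\in\Sigma$ removes gradients and yields

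$$
\langle J^{-1}\mathcal P^\alpha w,\phi\rangle=(w,(1-\alpha^2\Delta)\phi)=(m,\psi),\qquad
\psi=\phi\cdot\nabla u-u\cdot\nabla\phi.
$$

The field $\psi\in L^2$ has compact support, and $\operatorname{div}\psi=\partial_i\phi_k\partial_ku_i-\partial_iu_k\partial_k\phi_i=0$. Thus $\psi\in H$, and $(m,\psi)=(v,\psi)=\langle B(v,v),\phi\rangle$. Since $\Sigma$ is dense in $V$, the lemma follows. $\square$

By (F3), a function $u$ has the regularity in Theorem 1 on $[0,T]$ exactly when $v=J^{-1}u\in X_T$. By Lemma 4, problem (1) is then equivalent to

$$
v'+\nu A^sv+B(v,v)=0,\qquad v(0)=v_0:=J^{-1}u_0\in H. \tag{8}
$$

## 4. Solving a quadratic equation

Let $X,Y$ be Banach spaces and let $L:X\to Y$ be an isomorphism. Let $Q:X\times X\to Y$ be bilinear, with $\|Q(v,w)\|\le b\|v\|\|w\|$ for some $b>0$. In this section all norms are those of $X$, $Y$ or operators between them. Put

$$
F(v)=Lv+Q(v,v),\qquad L_vz=Lz+Q(v,z)+Q(z,v).
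$$

**Lemma 5.** *Suppose that:*

*(i) for every $R$ there is $K_R>0$ such that $\|z\|\le K_R\|L_vz\|$ whenever $z\in X$ and $\|v\|\le R$.*

*Then $F$ is injective, and*

$$
\|v-w\|\le K_R\|F(v)-F(w)\|\qquad\text{for }\|v\|,\|w\|\le R. \tag{9}
$$

*Let $y\in Y$, and suppose also that:*

*(ii) there is $R$ such that every solution of $F(v)=\theta y$ with $0\le\theta\le1$ satisfies $\|v\|\le R$.*

*Then $F(v)=y$ has a solution.*

*Proof.* The identity $F(v)-F(w)=L_{(v+w)/2}(v-w)$ gives (9) and injectivity.

Take $R$ from (ii). Put $K=K_R$ and $\rho=1/(4bK)$, and choose an integer $N\ge1$ with $K\|y\|/N\le\rho/2$. We show by induction on $j=0,\dots,N$ that there is a $v$ with $F(v)=jy/N$ and $L_v$ invertible. For $j=0$, take $v=0$.

Suppose $v$ has these properties for some $j<N$. By (ii) and (i), $\|L_v^{-1}\|\le K$. On the ball $\|z\|\le\rho$, the map

$$
\Phi(z)=L_v^{-1}\big(y/N-Q(z,z)\big)
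$$

satisfies $\|\Phi(z)\|\le\rho/2+\rho/4$ and has Lipschitz constant at most $2bK\rho=1/2$. It therefore has a fixed point $z$, and

$$
F(v+z)=F(v)+L_vz+Q(z,z)=(j+1)y/N.
$$

Also $\|L_v^{-1}(L_{v+z}-L_v)\|\le2bK\rho=1/2$, so $L_{v+z}$ is invertible by the Neumann series. $\square$

## 5. Proof of Theorem 1

Fix any $T>0$. Take $X=X_T$, $Y=Y_T$, the isomorphism $L$ from (F4), and $Q(v,w)=(0,B(v,w))$. By (5) and (F3),

$$
\|Q(v,w)\|_Y\le C\|v\|_{L^\infty H}\|w\|_{L^2D_s}\le C_T\|v\|_X\|w\|_X.
$$

Problem (8) is the equation $F(v)=(v_0,0)$. We check the two hypotheses of Lemma 5. Every energy identity below is justified directly by (F3).

**Hypothesis (i).** Let $\|v\|_X\le R$ and $L_vz=(z_0,f)$. This means

$$
z'+\nu A^sz+B(v,z)+B(z,v)=f,\qquad z(0)=z_0.
$$

Pair with $z$. Apply (7) to $B(v,z)$, using $\|\Lambda^sJ^{1/2}v\|\le\|v\|_s$, and apply (5) to $B(z,v)$. We obtain

$$
\tfrac12\tfrac d{dt}\|z\|^2+\nu\|z\|_s^2
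\le\nu\|z\|^2+\big(C\|v\|_s\|z\|+\|f\|_{-s}\big)\|z\|_s.
$$

By Young's inequality,

$$
\tfrac d{dt}\|z\|^2+\nu\|z\|_s^2\le C(1+\|v\|_s^2)\|z\|^2+C\|f\|_{-s}^2.
$$

Gronwall's inequality gives

$$
\|z\|_{L^\infty H}+\|z\|_{L^2D_s}\le Ce^{C(T+R^2)}\|(z_0,f)\|_Y.
$$

The equation and (5) also give

$$
\|z'\|_{L^2D_{-s}}\le\|f\|_{L^2D_{-s}}+C(1+\|v\|_{L^\infty H})\|z\|_{L^2D_s}+CR\|z\|_{L^\infty H}.
$$

Since $\|v\|_{L^\infty H}\le C_TR$, this proves (i).

**Hypothesis (ii).** Let $v\in X$ solve (8), and put $g=\|\Lambda^sJ^{1/2}v\|$. Pair (8) with $Jv$, applying (F3) to $J^{1/2}v\in X$. By (6),

$$
\tfrac d{dt}\|J^{1/2}v\|^2+2\nu g^2=0,\qquad\text{so}\qquad
2\nu\int_0^Tg^2\,dt\le\|J^{1/2}v_0\|^2.
$$

Now pair (8) with $v$. By (7) and Young's inequality,

$$
\tfrac d{dt}\|v\|^2+\nu\|\Lambda^sv\|^2\le Cg^2\|v\|^2.
$$

Gronwall's inequality gives, for $0\le t\le T$,

$$
\|v(t)\|^2+\nu\int_0^t\|\Lambda^sv\|^2\le\|v_0\|^2\exp\big(C\|J^{1/2}v_0\|^2\big). \tag{10}
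$$

By (8) and (5), $\|v'\|_{-s}\le C(1+\|v\|)\|v\|_s$. Together with (10), this yields

$$
\|v\|_{X_T}\le C\sqrt{1+T}\,e^{C\|v_0\|^2}\|v_0\|. \tag{11}
$$

Replacing $v_0$ by $\theta v_0$, $0\le\theta\le1$, does not increase the right side. This proves (ii) for $y=(v_0,0)$.

**Conclusion.** By Lemma 5, problem (8) has exactly one solution in $X_T$ for every $T$. By uniqueness, these solutions agree on their common intervals. Thus $u=Jv$ is the unique global solution of (1) in the stated class.

The constant in (10) is independent of $T$, and

$$
\|J^{1/2}v_0\|^2=\|u_0\|^2+\alpha^2\|A^{1/2}u_0\|^2,\qquad
\|v\|\simeq\|u\|_{D(A)},\qquad
\alpha^2\|A^{1+s/2}u\|\le\|\Lambda^sv\|.
$$

Hence (10) implies (2). For almost every $t$, both $u(t)$ and $A^su(t)$ lie in $D_{2-s}\subset V$, which gives the boundary conditions. $\square$

Estimates (9) and (11) also show that $v_0\mapsto v\in X_T$ is Lipschitz on bounded subsets of $H$. This is continuous dependence on $u_0\in D(A)$, in all the norms of the solution class on $[0,T]$.

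## 6. Proof of Theorem 2

In this section $M$ denotes a quantity of the form allowed in Theorem 2, and may change from line to line.

For $1<\lambda\le2$, let $v_\lambda(t)=v(\lambda t)$. By (11) with $T=4$, both $v$ and $v_\lambda$ have norm at most $M$ in $X_2$. On $[0,2]$, equation (8) gives

$$
F(v_\lambda)-F(v)=\big(0,\;(\lambda-1)\,v'(\lambda\,\cdot)\big).
$$

By (9) and (11), the quotients $(v_\lambda-v)/(\lambda-1)$ have norm at most $M$ in the Hilbert space $X_2$. As $\lambda\downarrow1$, they converge to $tv'$ as distributions in time, and therefore weakly in $X_2$. Thus $\|tv'\|_{X_2}\le M$. By (F3),

$$
\sup_{0<t\le2}t\|v'(t)\|\le M,\qquad \int_0^2t^2\|v'(t)\|_s^2\,dt\le M^2. \tag{12}
$$

The Cauchy–Schwarz inequality now gives

$$
\|v(t)-v(\sigma)\|_s\le M\Big(\frac1\sigma-\frac1t\Big)^{1/2},\qquad0<\sigma\le t\le2. \tag{13}
$$

For $t\le1$, use (11) to choose $\sigma\in(t/2,t)$ with $\|v(\sigma)\|_s\le Mt^{-1/2}$. Then (13) implies

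$$
\|v(t)\|_s\le Mt^{-1/2}. \tag{14}
$$

Since $u=Jv$, estimates (12)–(14) prove the theorem for $t\le1$. For $t>1$, apply them at time $1$ to the solution starting from $v(t-1)$. The norm of this datum is bounded uniformly in $t$ by (10). $\square$

To recover the statements in [4], first interpolate between (2) and the second estimate of Theorem 2. This gives

$$
\|u(t)\|_{D(A^{1+r})}\le M\tau^{-r/s},\qquad0\le r\le s/2,
$$

which is the estimate of [4, Theorem 4.2], now including $s=1/2$. Next, Theorem 2 and (2) give, for $0<\beta\le1/2$,

$$
\|u(t+h)-u(t)\|_{D(A)}\le M\min(1,h/\tau)\le Mh^\beta\tau^{-\beta},
$$

$$
\|u(t+h)-u(t)\|_{D(A^{1+s/2})}\le Mh^\beta\tau^{-\beta-1/2}.
$$

Together with the case $r=s/2$ above, these are the estimates of [4, Theorem 4.6], now for data of any size.
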